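\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem~\ref{thm:main}}
\newtheorem*{thmB}{Theorem~\ref{thm:bundles}}
\newtheorem*{corblank}{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ent}{ent}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dg}{^{\circ}}

\begin{document}

\title[The optimal volume bound for Berge knots]{Triangulations and volumes of Berge knots: The optimal bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By weighting the edges of layered triangulations, we show that a hyperbolic Berge knot with a lens space surgery of order $p$ has volume less than $(v_3/\log\varphi)\log p+c$. Here $v_3$ is the volume of the regular ideal tetrahedron, $\varphi$ is the golden ratio, and $c$ is a constant between $3.479$ and $3.515$. Both constants are best possible, and the bound is approached only by the Fibonacci curves on the fiber of the trefoil. The same weights prove the conjecture of Kin, Kojima and Takasawa on the entropy and volume of once-punctured torus bundles.
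\end{abstract}

\maketitle

\section{Introduction}

The twelve families of knots with lens space surgeries constructed by Berge \cite{berge} comprise all doubly primitive knots in $S^3$ \cite{greene}. Baker showed that volume is bounded on ten of these families \cite{bakerII} and unbounded on the other two, families (VII) and (VIII), which consist of the curves on the fibers of the trefoil and the figure eight knot \cite{bakerI}. His examples come from Dehn fillings with unspecified large coefficients, so they do not tell how fast the volume can grow.

We measure a Berge knot $K$ by the order $p$ of the lens space that Berge's surgery produces. If $K$ has two such surgeries, either may be used. Let $v_3=1.01494\dots$ be the volume of the regular ideal tetrahedron, and set
\[\varphi=\frac{1+\sqrt5}{2},\qquad \kappa=\frac{v_3}{\log\varphi}=2.10913\dots.\]
For $n\ge3$, the {\em Fibonacci knot} $K_n$ is the curve on the fiber of the trefoil whose parameters (see \S\ref{sec:word}) are the Fibonacci numbers $F_n,F_{n+1}$. Its order is
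\[p_n=F_n^2+F_nF_{n+1}+F_{n+1}^2=19,\ 49,\ 129,\ \dots.\]
Our main result is

\begin{thmA}
The limit $c=\lim_{n\to\infty}(\vol(K_n)-\kappa\log p_n)$ exists, and $3.479<c<3.515$. Every hyperbolic Berge knot satisfies
\[\vol(K)<\kappa\log p+c.\]
Unless $(K,p)$ is some $(K_n,p_n)$ up to mirror image, $\vol(K)<\kappa\log p+3.478$.
\end{thmA}

Thus neither $\kappa$ nor $c$ can be lowered. Since $2<p_{n+1}/p_n<3$, we also obtain the following.

\begin{corblank}
The largest volume of a hyperbolic Berge knot of order at most $P$ is $\kappa\log P+O(1)$. For $P=p_n$ with $n$ large, it is attained only by $K_n$ and its mirror image.
\end{corblank}

The estimate behind Theorem~\ref{thm:main} also applies to the mapping torus $M_\psi$ of a pseudo-Anosov map $\psi$ of the once-punctured torus. Write $\ent(\psi)$ for the logarithm of the dilatation.

\begin{thmB}
We have $\vol(M_\psi)\le\kappa\ent(\psi)$, with equality if and only if $\psi$ or $-\psi$ is conjugate to a power of the monodromy of the figure eight knot.
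\end{thmB}

This was conjectured by Kin, Kojima and Takasawa \cite[Conjecture 5.4]{kkt}. They proved it for monodromies $L^aR^b$, and in general with $\kappa$ replaced by $v_8/\log\varphi=7.61\dots$, where $v_8$ is the volume of the regular ideal octahedron. The inequality of Kojima and McShane \cite{km}, valid for all surfaces, gives the constant $3\pi$ here. Gu\'eritaud and Futer \cite[Appendix B]{gueritaud} bound $\vol(M_\psi)$ above and below by multiples of the length of a continued fraction. Estimates of this kind account for the logarithmic order of growth in Theorem~\ref{thm:main}, but not for the constants.

We rely throughout on Gu\'eritaud's angle structures \cite{gueritaud}. Closing a layered triangulation with a cusp is a device used in \cite{cores,gs}. Our upper bounds use the Legendre transform of the volume of a tetrahedron, as in \cite{bps,ly}, and Farey fans are bisected for a related purpose in \cite{bb}.

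We have no closed form for $c$. Theorem~\ref{thm:main} extends to all hyperbolic knots with lens space surgeries if the Berge conjecture holds. That conjecture is open (see \cite{ss}), and we prove nothing about possible counterexamples.

\section{Definitions}

\subsection{Curves on once-punctured tori and continued fractions}
A {\em slope} on the once-punctured torus $T$ is a primitive class in $H_1(T)$ up to sign. Slopes are the vertices of the Farey tessellation. A Farey triangle $\Sigma$ determines an ideal triangulation of $T$, also written $\Sigma$, with one edge for each of its three slopes.

Let $s,s'$ be slopes with intersection number at least $2$. The {\em strip} from $s$ to $s'$ is the sequence of Farey triangles $\Sigma_1,\dots,\Sigma_{N+1}$ crossed by the geodesic from $s$ to $s'$. Write $E_i=\Sigma_i\cap\Sigma_{i+1}$. The strip divides into {\em fans} as follows. There are slopes $x_0=s,x_1,\dots,x_{k+1}=s'$ such that the $i$th fan consists of $a_i\geq1$ consecutive triangles sharing the {\em pivot} $x_i$, with remaining vertices
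\[y_0=x_{i-1},\ y_1,\ \dots,\ y_{a_i}=x_{i+1}.\]
We call $(a_1,\dots,a_k)$ a {\em word} of the strip. Like a continued fraction, it is unique up to the move $(1,a,\dots)\leftrightarrow(a+1,\dots)$ at either end. An edge $E_i$ separating two fans is a {\em hinge}. In a word, $a^k$ means $k$ repetitions of $a$.

With $A(x)=\left(\begin{smallmatrix}x&1\\1&0\end{smallmatrix}\right)$, the intersection number of $s$ and $s'$ is the upper left entry of $A(a_1)\cdots A(a_k)$. The axis of a pseudo-Anosov map $\psi$ likewise crosses a periodic strip. It has a cyclic word of even length, and $e^{\ent(\psi)}$ is the spectral radius of the corresponding product.

\subsection{Angle structures}
Let $\Lambda(\theta)=-\int_0^\theta\log|2\sin u|\,du$. The ideal tetrahedron with dihedral angles $\alpha+\beta+\gamma=\pi$ has volume $V=\Lambda(\alpha)+\Lambda(\beta)+\Lambda(\gamma)$. This function is concave and
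\begin{equation}\label{eq:iso}
V\le 2\Lambda(\alpha/2)\le 2\Lambda(\pi/6)=v_3.
\end{equation}
Since $2\Lambda(5\dg)<0.48$, a tetrahedron with $V>0.5$ has all angles greater than $10\dg$. We call $v_3-V$ the {\em defect} of the tetrahedron.

An {\em angle structure} on an ideal triangulation gives each tetrahedron such angles, all positive, with sum $2\pi$ around each edge. Its volume is the sum of the values of $V$. We use the results of Casson and Rivin presented in \cite{fg}. A manifold with an angle structure is hyperbolic. An angle structure is a critical point of the volume if and only if it is given by the complete hyperbolic metric, and it is then the unique maximum.

The {\em angular holonomy} of a normal curve on a cusp torus is the signed sum of the angles at the corners it cuts off. In the complete structure it vanishes on essential simple closed curves.

\subsection{The dual of the volume}
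For $x,y,z>0$ define
\[\Phi(x,y,z)=\max_{\alpha+\beta+\gamma=\pi}\big(V+\alpha\log x+\beta\log y+\gamma\log z\big),\]
the maximum being over nonnegative angles. If $x,y,z$ are the sides of a Euclidean triangle, the law of sines shows that the maximum occurs at the opposite angles. If $z\ge x+y$, then $\Phi=\pi\log z$. The function $\Phi$ is symmetric, is convex in the logarithms of its arguments, and tends to $0$ at $(0,1,1)$. Scaling its arguments by $\lambda$ adds $\pi\log\lambda$. Set
\[G(m;x,y)=\Phi(m,x^2,y^2)-\pi\log m,\qquad C(z;x,y)=2\Phi(z,x,y)-\pi\log(xy).\]

\section{Triangulations for knots on a once-punctured torus fiber}

Let $\eta$ be the monodromy of the trefoil or the figure eight knot, so its trace on $H_1(T)$ is $t=1$ or $t=3$. Let $K\subset T$ be a curve of slope $s$ which is a hyperbolic knot in $S^3$. Set $X=S^3-(K\cup\partial T)$.

\subsection{The word of a knot}\label{sec:word}
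The form $\det(x,\eta x)$ has discriminant $-3$ or $5$. Each region of the plane on which it has constant sign contains an integral vector where its value is $\pm1$. The iterates of this vector cut the region into sectors. Hence there is a basis $e$, $f=\eta e$ with $s=q_1e+q_2f$ and $q_1,q_2\ge0$. Replacing $\eta$ by $\eta^{-1}$ interchanges $q_1$ and $q_2$, so we assume $q_1\le q_2$. These are the {\em parameters} of $K$. Together with $t$ they determine $K$ up to mirror image, and $K$ is hyperbolic exactly when $q_1\ge2$ \cite{berge,kadokami}. The order of Berge's surgery is
\[p=q_1^2+tq_1q_2+q_2^2=|\det(s,\eta s)|.\]

\begin{lemma}\label{lem:word}
If $q_2/q_1=c_0+1/(c_1+1/(\cdots+1/c_r))$ with positive integers $c_i$, then the strip from $s$ to $\eta s$ has word
\[(c_r,\dots,c_1,\,c_0+t,\,c_0,\,c_1,\dots,c_r).\]
\end{lemma}

\begin{proof}
Fans of sizes $c_r,\dots,c_0$ lead from $s$ to the edge $(e,f)$, the last with pivot $f$. As $\eta f=tf-e$, a further $t$ triangles at $f$ lead to the edge $(f,\eta f)$. The rest of the strip is the image under $\eta$ of the first part, traversed backwards.
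\end{proof}

Since $q_1\ge 2$, we may and do choose the expansion so that $r\ge1$ and either $c_r\ge3$, or $r\ge2$ and $c_{r-1}=c_r=1$. The word of $K_n$ is $(1^{n-1},2,1^n)$.

\subsection{The triangulation of $X$}\label{sec:triang}
Cut $X$ along the thrice-punctured sphere $T-K$. The result is $T\times I$ with a curve of slope $s$ deleted from the bottom and one of slope $\eta s$ deleted from the top. Place the triangulations $\Sigma_1,\dots,\Sigma_{N+1}$ of the strip in order. Between $\Sigma_i$ and $\Sigma_{i+1}$ lies a tetrahedron $\Delta_i$, as in \cite[\S3]{gueritaud}. Its bottom and top edges have the two slopes opposite $E_i$. Its other two pairs of opposite edges have the slopes at the ends of $E_i$.

Cutting $\Sigma_1$ along its edge of slope $s$ leaves an annulus with core $K$. The cone from this annulus to the cusp of $K$ consists of two tetrahedra, which we call a {\em cap}. Its two free faces form $T-K$. Cap $\Sigma_{N+1}$ in the same way and reglue. This triangulates $X$ with $N+4$ tetrahedra and $N+4$ edges. Two edges end on $K$. The others are the vertices of the strip, with $s$ and $\eta s$ identified.

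Given numbers $w_0,\dots,w_{N+1}$, follow \cite[\S5]{gueritaud} and give $\Delta_i$ the angle $\pi-2w_i$ at its top and bottom, and the remaining angles
\begin{equation}\label{eq:angles}
\begin{aligned}
&w_i\pm(w_{i+1}-w_{i-1})&&\text{if $E_i$ is a hinge},\\
&w_{i-1}+w_{i+1},\quad 2w_i-w_{i-1}-w_{i+1}&&\text{otherwise}.
\end{aligned}
\end{equation}
The pleating angles of $\Sigma_i$ are then $-2w_{i-1}$, $2w_i$ and $2w_{i-1}-2w_i$. Give each tetrahedron of the bottom cap the angles
\begin{equation}\label{eq:cap}
w_1,\qquad \pi/2-w_0,\qquad \pi/2+w_0-w_1,
\end{equation}
the first at $s$ and the last at $x_1$, and treat the top cap symmetrically. The three edges in $T-K$ receive angle $\pi$ from each side, and every other edge receives $2\pi$. All angles are positive if $(w_i)$ is strictly concave with values in $(\pi/4,\pi/2)$. Therefore $X$ is hyperbolic. Since $S^3-K$ is a Dehn filling of $X$, we have $\vol(K)<\vol(X)$ \cite{thurston}.

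\subsection{Weights}
A {\em weighting} assigns a positive number to each vertex of a strip. If the ends of $E_i$ have weights $x,y$ and the two opposite vertices have weights $z,z'$, put $G_i=G(zz';x,y)$. If $s$ has weight $z$ and the other vertices of $\Sigma_1$ have weights $x,y$, put $C_-=C(z;x,y)$. Define $C_+$ from $\Sigma_{N+1}$ likewise. None of these changes when all weights are scaled.

\begin{prop}\label{prop:dual}
\begin{enumerate}
\item For a $\psi$--invariant weighting of the strip of $\psi$, we have $\vol(M_\psi)\le\sum G_i$, summed over one period.
\item Weight the strip of $K$ so that $s$ and $\eta s$ have equal weights. Then every angle structure on $X$ has volume at most $C_-+\sum G_i+C_+$. From this bound one may subtract the defects of those $\Delta_i$ whose four weights equal $1$.
\item If moreover the weights of $\Sigma_1$ and of $\Sigma_{N+1}$ are the sides of acute triangles, then $\vol(X)\le C_-+\sum G_i+C_+$.
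\end{enumerate}
\end{prop}

\begin{proof}
Give weight $1$ to the edges ending on $K$. In each tetrahedron, label a pair of opposite edges with the product of their weights. By definition of $\Phi$,
\[V\le\Phi(\text{labels})-\sum(\text{angle})\log(\text{label}).\]
For an angle structure, the subtracted terms add up to $2\pi\sum\log(\text{weight})$, summed over the edges. Each edge is the top of one $\Delta_i$ and the bottom of one, except that a cap takes over this role for the other two edges of its base, and the edges ending on $K$ contribute nothing. So the subtracted terms have the same total as those in the $G_i$ and $C_\pm$. When all labels are $1$, the slack in the inequality is the defect. This proves (2). It also proves (1), since the layered triangulation of $M_\psi$ is geometric \cite{gueritaud}.

For (3), scale so that $s$ has weight $1$. Let $\psi_j$ be the composition of $\eta$ with $j$ Dehn twists about $s$. Then $M_{\psi_j}$ is a filling of $X$ along $K$, and $\vol(M_{\psi_j})\to\vol(X)$ \cite{thurston}. For large $j$, the strip of $\psi_j$ consists of translates of the strip of $K$ joined by long fans about the translates of $s$. Let $u_{-1},u_0,\dots,u_{J+1}$ be consecutive neighbors of $s$, where $(s,u_{-1},u_0)$ and $(s,u_J,u_{J+1})$ are end triangles of the two adjacent strips. We must weight $u_1,\dots,u_{J-1}$.

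Choose $\zeta$ in the upper half plane so that $u_{-1}$ and $u_0$ have weights $|\zeta-1|$ and $|\zeta|$. By acuteness, $\operatorname{Re}\zeta>0$. For every such $\zeta$,
\begin{equation}\label{eq:tele}
G(|\zeta^2-1|;1,|\zeta|)=C(1;|\zeta-1|,|\zeta|)-C(1;|\zeta|,|\zeta+1|).
\end{equation}
Indeed, let $\theta_-,\theta,\theta_+$ be the arguments of $\zeta-1,\zeta,\zeta+1$. The three triangles involved have angles
\[(2\theta,\ \theta_-+\theta_+-2\theta,\ \pi-\theta_--\theta_+),\quad(\theta_--\theta,\ \theta,\ \pi-\theta_-),\quad(\theta-\theta_+,\ \theta_+,\ \pi-\theta).\]
The logarithmic terms in \eqref{eq:tele} therefore cancel. What remains is the duplication formula $D(\zeta^2)=2D(\zeta)-2D(\zeta+1)$ for the Bloch--Wigner dilogarithm.

Give $u_i$ the weight $|\zeta+i|$ for $i\le J/2$, and weight the other half of the fan in the same way from its other end. The middle weights are $J/2+O(1)$, so the values of $G$ and $C$ there tend to $0$. By \eqref{eq:tele}, the terms of the edges $(s,u_0),\dots,(s,u_J)$ add up to $C_-+C_++o(1)$. Now apply (1).
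\end{proof}

\section{Volumes}

\begin{thm}\label{thm:main}
The limit $c=\lim_{n\to\infty}(\vol(K_n)-\kappa\log p_n)$ exists, and $3.479<c<3.515$. Every hyperbolic Berge knot satisfies
\[\vol(K)<\kappa\log p+c.\]
Unless $(K,p)$ is some $(K_n,p_n)$ up to mirror image, $\vol(K)<\kappa\log p+3.478$.
\end{thm}

The proof draws on Propositions~\ref{prop:nonfib} and \ref{prop:fib}, which are established in the next two sections.

\begin{proof}
Proposition~\ref{prop:fib} gives all the assertions about $(K_n,p_n)$. For the other members of families (VII) and (VIII), Proposition~\ref{prop:nonfib} gives
\[\vol(K)<\vol(X)<\kappa\log p+3.478.\]

In the other ten families, $\vol(K)$ is at most the volume $10v_3<10.15$ of the minimally twisted five chain link \cite{bakerII}. This is less than $\kappa\log p+3.478$ when $p\ge27$. By the table in \cite{berge}, the only hyperbolic cases with $p<27$ are the surgeries of order $18$ and $19$ on the $(-2,3,7)$ pretzel knot, whose volume is less than $2.83$.
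\end{proof}

\section{Blocks}\label{sec:blocks}

Call an entry of a word {\em large} if it is at least $2$. Cutting at the middle of each large entry divides the word into blocks. An {\em inner block} $(a,k,b)$ consists of half of a large entry $a$, then $k\ge0$ ones, then half of a large entry $b$. The word of a knot also has two {\em end blocks}. Read from the outside in, an end block $(k,b)$ consists of $k$ ones and half of a large entry $b$. By our choice of expansion, $k\ne1$ in an end block.

To each block we attach a length $\ell$ and a volume bound $U$, and we then compare $U$ with $\kappa\ell$.

\subsection{Lengths of blocks}
For $M=A(a/2)A(1)^kA(b/2)$ define
\[\ell(a,k,b)=\log\big(\sqrt{M_{11}M_{22}}+\sqrt{M_{12}M_{21}}\big).\]
For an end block define
\[\ell(k,b)=\tfrac12\log\big(F_{k+1}(bF_{k+1}+2F_k)\big).\]
These increase with $a$ and $b$, and $\ell(a,k,b)=\ell(b,k,a)$. In particular,
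\begin{equation}\label{eq:ell}
\ell(a,0,b)=\operatorname{arcsinh}\frac{\sqrt{ab}}2,\qquad e^{\ell(2,k,2)}=F_{k+2}+\sqrt{F_{k+2}^2+(-1)^k}.
\end{equation}

\begin{lemma}\label{lem:length}
For the word of a knot, $\log p\ge\sum\ell$. For a cyclic word with a large entry, $\ent(\psi)\ge\sum\ell$. Both sums run over the blocks.
\end{lemma}

\begin{proof}
For a positive vector $v=(x,y)$ put $|v|=\sqrt{xy}$. Write $A(a)=A(a/2)A(0)A(a/2)$ for each large entry. The matrix $A(0)$ preserves $|v|$, and the Cauchy--Schwarz inequality gives $|Mv|\ge e^{\ell(a,k,b)}|v|$. Applying this to the Perron eigenvector proves the second claim. An end block contributes the vector $v=A(b/2)A(1)^k\binom10$, for which $\sqrt2\,|v|=e^{\ell(k,b)}$. The first claim now follows from $v\cdot v'\ge2|v||v'|$.
\end{proof}

\begin{lemma}\label{lem:incr}
Replacing an entry $2$ of a block by $a\geq2$ increases $\ell$ by at least $\frac12\log\frac{a+2}4$ if $k=1$, and by at least $\frac12\log\frac{3a+4}{10}$ if $k\ge2$.
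\end{lemma}

\begin{proof}
Each column of $A(1)^kA(b/2)$, and the vector $A(1)^k\binom10$, is proportional to some $(1,\rho)$. Here $\rho\le1$ if $k=1$ and $\rho\le2/3$ if $k\ge2$. After multiplication by $A(a/2)$, the replacement scales the top entry by $(a+2\rho)/(2+2\rho)$ and fixes the bottom entry.
\end{proof}

\subsection{The weights}\label{sec:weights}
Set
\[\sigma=1.07,\qquad\tau_2=1.25,\qquad\tau_3=1.36,\qquad\tau_a=1.5\quad(a\ge4).\]
In a large fan of size $a$, give the pivot weight $1$, and give $y_1$ and $y_{a-1}$ weight $\tau_a$. For $2\le j\le a-2$, give $y_j$ weight $1.75$ if $a\le6$ and weight $\min(j,a-j)+\frac12$ if $a\ge7$. If the end vertices of the fan have weights $y$ and $y'$, then its $a-1$ interior edges contribute at most $h_a(y)+h_a(y')$, where
\begin{align*}
h_2(y)&=\tfrac12G(y^2;1,1.25),\\
h_3(y)&=G(1.36y;1,1.36),\\
h_4(y)&=G(1.75y;1,1.5)+\tfrac12G(2.25;1,1.75),\\
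h_5(y)&=G(1.75y;1,1.5)+G(2.625;1,1.75),\\
h_6(y)&=h_5(y)+\tfrac12G(1.75^2;1,1.75),\\
h_a(y)&=G(2.5y;1,1.5)+\pi\log(5/3)\qquad(a\ge7).
\end{align*}
For $a=2$ this uses the convexity of $\Phi$. For $a\ge7$ the weights satisfy $y_j^2\ge1+y_{j-1}y_{j+1}$ when $2\le j\le a-2$. The corresponding terms therefore equal $\pi\log(y_j^2/y_{j-1}y_{j+1})$, and they telescope.

The remaining vertices are weighted block by block. The lists below give the weights of the consecutive vertices $x_i$, together with the weight $\tau$ that comes next in each adjoining large fan. Any four consecutive terms $z,x,y,z'$ give a hinge term $G(zz';x,y)$.
\[
\begin{array}{ll}
(a,0,b):&\tau_a,\,1,\,1,\,\tau_b\\
(a,1,b):&\tau_a,\,1,\,\sigma,\,1,\,\tau_b\\
(a,k,b),\ k\ge2:&\tau_a,\,1,\,\sigma,\,1^{k-2},\,\sigma,\,1,\,\tau_b\\[2pt]
(0,b):&1.2,\,1,\,\tau_b\\
(2,b):&1.1,\,1.15,\,1,\,1,\,\tau_b\\
(k,b),\ k\ge3:&1.1,\,1.15,\,1^{k-2},\,\sigma,\,1,\,\tau_b
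\end{array}
\]
The first three weights of each end block form an acute triangle. Both ends of the word in Lemma~\ref{lem:word} receive the same weight, so Proposition~\ref{prop:dual} applies.

Let $U$ be the sum of the cap, hinge and $h$ terms of a block. Then $\vol(X)\le\sum U$, and likewise $\vol(M_\psi)\le\sum U$ if the word of $\psi$ has a large entry. Abbreviate
\begin{gather*}
S_a=h_a(\sigma)+G(\tau_a;1,\sigma),\qquad S'_a=h_a(\sigma)+G(\sigma\tau_a;1,\sigma),\\
C_0=C(1.1;1,1.15),\qquad G_0=G(1.1;1,1.15).
\end{gather*}
With $k\ge5$ in the two formulas involving $k$, we have
\begin{align*}
U(a,0,b)&=h_a(1)+h_b(1)+G(\tau_a\tau_b;1,1),\\
U(a,1,b)&=S_a+S_b,\\
U(a,2,b)&=S'_a+S'_b+G(1;\sigma,\sigma),\\
U(a,3,b)&=S_a+S_b+2G(\sigma;1,\sigma),\\
U(a,4,b)&=S_a+S_b+2G(1;1,\sigma)+G(\sigma^2;1,1),\\
U(a,k,b)&=S_a+S_b+2G(1;1,\sigma)+2G(\sigma;1,1)+(k-5)v_3,\\[3pt]
U(0,b)&=C(1.2;1,\tau_b)+h_b(1.2),\\
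U(2,b)&=C_0+G_0+G(1.15\tau_b;1,1)+h_b(1),\\
U(3,b)&=C_0+G(1.1\sigma;1,1.15)+G(1.15;1,\sigma)+S_b,\\
U(4,b)&=C_0+G_0+G(1.15\sigma;1,1)+G(1;1,\sigma)+S_b,\\
U(k,b)&=C_0+G_0+G(1.15;1,1)+G(\sigma;1,1)+G(1;1,\sigma)+S_b+(k-5)v_3.
\end{align*}
Table~\ref{tab} lists the values needed. Each is found by solving Euclidean triangles and evaluating $\Lambda$ at their angles. The inequalities drawn from the table allow for its rounding errors.

\begin{table}[ht]
\small
\[
\begin{array}{l|cccccc}
a&2&3&4&5&6&\ge7\\\hline
h_a(1)&0.8138&1.1903&1.4618&1.5920&1.7555&1.8749\\
h_a(\sigma)&0.6518&1.0352&1.3104&1.4406&1.6041&1.7782\\
h_a(1.2)&&0.7880&1.0739&1.2041&1.3676&1.6508\\
G(\tau_a;1,\sigma)&0.7107&0.5555&0.3901&0.3901&0.3901&0.3901\\
G(\sigma\tau_a;1,\sigma)&0.5853&0.4394&0.2867&0.2867&0.2867&0.2867\\
G(1.15\tau_a;1,1)&0.3462&0.2243&0.1057&0.1057&0.1057&0.1057\\
C(1.2;1,\tau_a)&&2.1707&2.1382&2.1382&2.1382&2.1382
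\end{array}
\]
\[
\begin{array}{lc|lc|lc}
G(\sigma;1,1)&0.8760&G(1.8496;1,1)&0.0409&G(1;\sigma,\sigma)&1.3083\\
G(\sigma^2;1,1)&0.7428&G(1.875;1,1)&0.0307&G_0&1.1455\\
G(1.15;1,1)&0.7343&G(m;1,1),\ m\ge2&0&G(1.1\sigma;1,1.15)&0.9999\\
G(1.15\sigma;1,1)&0.6079&G(1;1,\sigma)&1.1679&C_0&2.1003\\
G(1.5625;1,1)&0.2256&G(\sigma;1,\sigma)&1.0229&G(1.25;1,1.12)&0.8115\\
G(1.7;1,1)&0.1215&G(1.15;1,\sigma)&0.8742&G(1.12;1,1.25)&1.3548
\end{array}
\]
\caption{Values correct to within $10^{-4}$.}
\label{tab}
\end{table}

\subsection{Comparison of volume and length}
The {\em excess} of a block is $U-\kappa\ell$.

\begin{lemma}\label{lem:excess}
\begin{enumerate}
\item The block $(2,0,2)$ has excess less than $-0.005$. Every other inner block has excess less than $-0.049$. If $a\ge3$ and $(k,b)\ne(0,2)$, then $(a,k,b)$ has excess less than $-0.08$.
\item The excess of an end block $(k,b)$ is less than
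\[
\begin{array}{ll}
1.802\quad\text{if }k=0,\ b\ge3,\qquad&1.787\quad\text{if }k=b=2,\\
1.764\quad\text{if }k\ge3,\ b=2,&1.738\quad\text{if }k\ge2,\ b\ge3.
\end{array}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Once an entry reaches $7$, increasing it leaves $U$ unchanged and increases $\ell$. So we may assume $a,b\le7$.

(1) For $k=0$, use \eqref{eq:ell} on the $21$ pairs $a\le b$. The excess is $-0.0056$ for $(2,2)$, is $-0.0504$ for $(2,3)$, and is less than $-0.09$ for the rest.

For $(2,k,2)$ with $k=1,2,3,4$, the excesses are $-0.0528$, $-0.0529$, $-0.0644$, $-0.0525$. For $k\ge5$ we have $U=6.8126+(k-5)v_3$, while \eqref{eq:ell} gives $e^\ell\ge1.996\,\varphi^{k+2}/\sqrt5$. Hence $\kappa\ell\ge6.8650+(k-5)v_3$. Thus $(2,k,2)$ has excess less than $-0.051$ for all $k\ge1$.

Now replace a $2$ by $a\ge3$. The first two rows below give the increase in $U$, the second row being used for $k=2$. The last two are the lower bounds of Lemma~\ref{lem:incr} for the increase in $\kappa\ell$.
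\[
\begin{array}{l|ccccc}
a&3&4&5&6&7\\\hline
S_a-S_2&0.2283&0.3381&0.4683&0.6318&0.8058\\
S'_a-S'_2&0.2376&0.3601&0.4903&0.6538&0.8279\\
k=1&0.2353&0.4276&0.5902&0.7310&0.8552\\
k\ge2&0.2767&0.4957&0.6769&0.8315&0.9663
\end{array}
\]
The replacement always lowers the excess. It lowers it by more than $0.038$ unless $k=1$ and $a=3$. For that case, $\ell(3,1,2)=\log(2+\sqrt5)$ shows that $(3,1,2)$ has excess $-0.0917$. This proves (1).

(2) Direct evaluation gives these excesses.
\[
\begin{array}{l|cccccc}
b&2&3&4&5&6&7\\\hline
(0,b)&&1.8002&1.7501&1.6449&1.6162&1.7369\\
(2,b)&1.7853&1.7365&1.6541&1.5921&1.5930&1.5716
\end{array}
\]
The blocks $(3,2)$ and $(4,2)$ have excesses $1.7500$ and $1.7629$. For $k\ge5$ we have $U(k,2)=7.3864+(k-5)v_3$ and $2F_{k+1}F_{k+2}\ge208\,\varphi^{2(k-5)}$, so the excess is less than $1.759$. For $k\ge3$, replacing $2$ by $b\ge3$ lowers the excess by more than $0.047$, by the first and last rows of the table in (1).
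\end{proof}

\begin{thm}\label{thm:bundles}
We have $\vol(M_\psi)\le\kappa\ent(\psi)$, with equality if and only if $\psi$ or $-\psi$ is conjugate to a power of the monodromy of the figure eight knot.
\end{thm}

\begin{proof}
The maps named in the equality case are those whose cyclic word is $1^k$. For them $M_\psi$ consists of $k$ regular tetrahedra and $\ent(\psi)=k\log\varphi$. For any other $\psi$, Lemmas~\ref{lem:length} and \ref{lem:excess} give $\vol(M_\psi)\le\sum U<\kappa\sum\ell\le\kappa\ent(\psi)$.
\end{proof}

\begin{prop}\label{prop:nonfib}
Unless $t=1$ and $(q_1,q_2)=(F_n,F_{n+1})$ for some $n$, we have $\vol(X)<\kappa\log p+3.478$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:length}, $\vol(X)-\kappa\log p$ is at most the total excess of the blocks. Cut the word at the entry $c_0+t$. Read from the outside in, the two halves are
\[(c_r,\dots,c_1,c_0+t)\qquad\text{and}\qquad(c_r,\dots,c_1,c_0,c_0+t).\]
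Call a half {\em plain} if it has the form $(Q,2^j)$ with $j\ge1$, where $Q$ is either $1^k$ with $k\ge2$ or a single entry $a\ge3$.

A half that is not plain has excess less than $1.738$. If its end block is $(k,b)$ with $k\ge2$ and $b\ge3$, this is immediate from Lemma~\ref{lem:excess}. If its end block is $(k,2)$, it contains an inner block other than $(2,0,2)$, and $1.787-0.049=1.738$. If its end block is $(0,a)$, then either the next block has excess below $-0.08$, or the next block is $(a,0,2)$ and some later block differs from $(2,0,2)$. So we are done if neither half is plain.

If either half is plain, then $t=c_0=1$. If the second is plain, then every $c_i$ equals $1$, which is the excluded case. Otherwise the word is
\[(Q,\,2^{m+1},\,1,\,2^m,\,Q),\]
with $m\ge1$ if $Q=1^k$. For $Q=(a)$, the total excess is less than $3.604-3(0.049)$ if $m\ge1$, and less than $3.604-0.049-0.08$ if $m=0$. For $Q=1^k$ with $k\ge3$, it is less than $3.528-0.049-0.005$. Each of these is below $3.478$.

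There remains $Q=(1,1)$. Here we change the weight of the pivot of the central $1$ from $\sigma$ to $1.12$. Proposition~\ref{prop:dual} bounds $\vol(X)$ by
\begin{multline*}
2\big(C_0+G_0+G(1.15\tau_2;1,1)+G(1.25;1,1.12)+G(1.12;1,1.25)\big)\\
+(2m-1)\big(2h_2(1)+G(1.5625;1,1)\big)<13.372+3.7072\,(m-1).
\end{multline*}
For $m=1$ the parameters are $(5,7)$ and $p=109$. Increasing $m$ by one replaces $(q_1,q_2)$ by $(q_1+q_2,2q_1+q_2)$. As $7/5\le q_2/q_1\le17/12$, this multiplies $p$ by more than $5.8$. Finally, $\kappa\log109>9.8946$ and $\kappa\log5.8>3.7075$.
\end{proof}

\section{The Fibonacci knots}

Let $X_n$ be the manifold $X$ for $K_n$. It has $2n+4$ tetrahedra, and each of $E_1,\dots,E_{2n}$ is a hinge except $E_n$. Put
\[d_n=(2n+4)v_3-\vol(X_n).\]

\subsection{Volumes of the manifolds $X_n$}

\begin{lemma}\label{lem:limit}
The sequence $d_n$ has a limit $d$ with $0.449\le d\le0.483$. For all $n\ge3$,
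\[d-d_n<\frac{3}{4n+8}.\]
For $n\ge10$ the triangulation of $X_n$ is geometric and $d_n<0.483$.
\end{lemma}

\begin{proof}
The word of $K_n$ has just two blocks, $(n-1,2)$ and $(n,2)$. The quantity $(k+\frac52)v_3-U(k,2)$ equals $0.1614$, $0.2453$, $0.2130$ for $k=2,3,4$, and equals $0.2257$ for $k\ge5$. Hence $d_n>0.40$ for all $n\ge3$, and $d_n>0.449$ for $n\ge6$.

Let $n\ge10$. In \eqref{eq:angles} and \eqref{eq:cap} take, in degrees,
\[(w_0,\dots,w_4)=(39,62,56,60,59),\qquad(w_n,w_{n\pm1},w_{n\pm2},w_{n\pm3})=(69,52,62,58).\]
Put $w_{2n+1-i}=w_i$ for $0\le i\le4$, and let all other $w_i$ be $60$. The tetrahedra that are not regular are as follows.
\[
\begin{array}{ccc|ccc}
\text{angles}&\text{number}&\text{defect}&\text{angles}&\text{number}&\text{defect}\\\hline
62,51,67&4&0.01229&104,34,42&1&0.20369\\
45,79,56&2&0.04989&59,45,76&2&0.04222\\
58,54,68&2&0.00884&56,68,56&2&0.00801\\
57,63,60&2&0.00158&60,56,64&2&0.00282\\
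59,59,62&2&0.00052&58,62,60&2&0.00070\\
59,61,60&2&0.00018&&&
\end{array}
\]
The total defect is less than $0.483$. A tetrahedron with a zero angle has defect $v_3$, so the volume attains its maximum over the closure of the space of angle structures at an interior point. Thus the triangulation is geometric and $d_n<0.483$.

The complete structure is invariant under the hyperelliptic involution, which exchanges the two tetrahedra of each cap. The angular holonomy of $\partial T$ vanishes, so the pleating angles of each $\Sigma_i$ sum to zero. Therefore this structure is given by \eqref{eq:angles} and \eqref{eq:cap} for some sequence $w_i=\pi/3+\varepsilon_i$.

Each of the two blocks contains a run of $n-6$ consecutive tetrahedra $\Delta_i$ whose four weights equal $1$. By Proposition~\ref{prop:dual}(2), the tetrahedra in these two runs have total defect at most $d_n-0.449<0.034$. By \eqref{eq:iso}, $\Delta_i$ has defect at least $v_3-2\Lambda(\pi/6-\varepsilon_i)$. On the runs this forces $|\varepsilon_i|<10\dg$. In that range the second derivative of this bound is at least $2\cot40\dg>2.38$, so the defect is at least $1.19\,\varepsilon_i^2$. Hence $\sum\varepsilon_i^2<0.029$, summed over both runs.

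In each run choose $i$ so that $i-1,\dots,i+2$ lie in the run, and insert $j\ge2$ terms equal to $\pi/3$ between $w_i$ and $w_{i+1}$. This gives an angle structure on $X_{n+j}$. In each run, only four tetrahedra are neither regular nor unchanged. Their angles exceed $40\dg$, and the squares of the deviations of these angles from $\pi/3$ add up to
\[2\varepsilon_{i-1}^2+8\varepsilon_i^2+8\varepsilon_{i+1}^2+2\varepsilon_{i+2}^2.\]
By Taylor's theorem, their total defect is at most $0.6>\frac12\cot40\dg$ times this sum. Averaging over the $n-9$ choices of $i$ in each run gives
\[d_{n+j}\le d_n+\frac{0.6\cdot20\cdot0.029}{n-9}<d_n+\frac{0.35}{n-9}\qquad(j\ge2).\]
It follows that $\limsup d_n\le\liminf d_n$, so $d$ exists, and that $d-d_n\le0.35/(n-9)$. This proves the stated inequality for $n\ge19$. For $6\le n\le18$ use $d-d_n<0.034$, and for $n\le5$ use $d-d_n<0.083$.
\end{proof}

\subsection{Filling the trefoil}
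Let $\mu$ be the meridian of the trefoil $\partial T$, so that $S^3-K_n$ is the filling of $X_n$ along $\mu$.

\begin{lemma}\label{lem:long}
$\vol(X_n)-\vol(K_n)\to0$.
\end{lemma}

\begin{proof}
For $n\ge10$, every tetrahedron in the complete structure has volume greater than $0.5$, so all angles exceed $10\dg$. On the maximal cusp of the trefoil, the longitude has length $L\ge1$. Each $\Delta_i$ contributes four triangles to the cusp torus, and one side from each of them together form a longitude \cite[\S4]{gueritaud}. One of these triangles thus has a side of length at least $L/4$. So the torus has area at least $\beta nL^2$ for a universal $\beta>0$, and $\mu$ has length $l\ge\beta nL\ge\beta n$. By \cite[Theorem 1.1]{fkp}, once $l>2\pi$,
\[\vol(K_n)\ge\big(1-(2\pi/l)^2\big)^{3/2}\vol(X_n).\]
As $\vol(X_n)\le(2n+4)v_3$, the difference of the volumes is $O(1/n)$.
\end{proof}

\begin{lemma}\label{lem:meridian}
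The slope $\mu$ is represented by a normal curve that passes through each tetrahedron at most once.
\end{lemma}

\begin{proof}
The central triangle $\Sigma_{n+1}=(e,f,e-f)$ is invariant under $\eta$. Cut $X_n$ along the corresponding surface. We obtain $T\times[-1,1]$ with $K_n$ removed from level $0$. By the proof of Lemma~\ref{lem:word}, its triangulation is symmetric under reflection in that level. The ends are glued by an automorphism of order six, which rotates the hexagonal link of the puncture by one step. The Seifert fiber of the trefoil complement has slope $\pm6$. So $\mu$ is a vertical arc closed up by one sixth of a turn about the puncture.

The outermost layer of $T\times[0,1]$ contains a link triangle with two adjacent sides $\rho,\rho'$ on level $1$. Leave this triangle by its third side. Every link triangle of a layer has a side on each of the two surfaces bounding the layer, so we may cross each later layer in one triangle. In the cap, a link triangle either has a side on level $0$ or is adjacent to such a triangle in the other tetrahedron. We obtain normal arcs from $\rho$ and from $\rho'$ to level $0$ that agree after their first triangle and use each tetrahedron at most once.

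Either arc followed by its own reflection is homotopic to a vertical arc. So the first arc followed by the reflection of the second is a vertical arc displaced by one step. After interchanging $\rho$ and $\rho'$ if necessary, it closes up to $\mu$.
\end{proof}

\begin{prop}\label{prop:fib}
Let $c=2v_3+\kappa\log(5/2)-d$. Then $3.479<c<3.515$, the differences $\vol(K_n)-\kappa\log p_n$ converge to $c$, and each is less than $c$.
\end{prop}

\begin{proof}
Since $2v_3+\kappa\log(5/2)=3.9624\dots$, the bounds on $c$ follow from Lemma~\ref{lem:limit}. Binet's formula gives
\[5p_n=2\varphi^{2n+2}+2\varphi^{-2n-2}-(-1)^n.\]
With Lemmas~\ref{lem:limit} and \ref{lem:long}, this proves the convergence. It also gives
\[\kappa\log p_n+c\ge(2n+4)v_3-d-\frac{\kappa}{5p_n}\ge(2n+4)v_3-d-\frac{0.23}{2n+4}.\]

Suppose that $\vol(K_n)\ge\kappa\log p_n+c$ for some $n\ge3$. Straighten the tetrahedra of $X_n$ using the holonomy of $S^3-K_n$. Their signed volumes add up to $\vol(K_n)$ \cite[\S4]{francaviglia}. Their total defect is therefore at most
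\begin{equation}\label{eq:defect}
d+\frac{0.23}{2n+4}\le0.506.
\end{equation}
So each is positively oriented and has volume greater than $0.5$. The angle sum at each edge is a positive multiple of $2\pi$. There are as many edges as tetrahedra, so each sum equals $2\pi$. We obtain an angle structure $\theta$ with all angles greater than $10\dg$. Since $\vol(X_n)>\vol(K_n)$, the same argument applies to the holonomy of $X_n$. It shows that the complete metric is given by an angle structure $\theta^*$, again with all angles greater than $10\dg$.

The straightened tetrahedra of $\theta$ put a similarity structure on the cusp torus of the trefoil in which $\mu$ has trivial holonomy. This structure is not Euclidean, so its developing map covers $\C-\{0\}$, and $\mu$ develops to a loop that winds around $0$. Hence the angular holonomy of $\mu$ is a nonzero multiple of $2\pi$ for $\theta$, whereas it is zero for $\theta^*$. By Lemma~\ref{lem:meridian}, we can choose one angle in each tetrahedron so that the differences $\xi_i$ between $\theta$ and $\theta^*$ at these angles satisfy $\sum|\xi_i|\ge2\pi$. Thus $\sum\xi_i^2\ge4\pi^2/(2n+4)$.

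Move linearly from $\theta^*$ to $\theta$. For a tetrahedron with angles $\alpha,\beta,\gamma$,
\[-\ddot V=\dot\alpha^2\cot\alpha+\dot\beta^2\cot\beta+\dot\gamma^2\cot\gamma\ge\frac{\dot\alpha^2}{\cot\beta+\cot\gamma}\ge\frac{\dot\alpha^2}{11.35}.\]
The first inequality comes from minimizing over $\dot\beta$ subject to $\dot\alpha+\dot\beta+\dot\gamma=0$. The second holds because $2\cot10\dg<11.35$. As $\theta^*$ is a critical point of the volume,
\[\vol(X_n)-\vol(K_n)\ge\frac{1}{2\cdot11.35}\cdot\frac{4\pi^2}{2n+4}>\frac{1.73}{2n+4}.\]
Comparing with \eqref{eq:defect} gives $d-d_n>1.5/(2n+4)$, contrary to Lemma~\ref{lem:limit}.
\end{proof}

\end{document}
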